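\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof that two-colorings of the plane contain monochromatic 3-term arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Currier, Moore, and Yip proved that however the plane is colored with two colors, some three collinear points with unit spacing receive the same color. Their proof rests on either a computer search or a long case analysis. We give a short, self-contained proof that needs neither. We place a set of twelve points at random in the plane, and obtain a contradiction from four triangles and the second moments of two sums of colors.
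\end{abstract}

\maketitle

\section{Introduction}

Write $\E^n$ for Euclidean space of dimension $n$, and $\ell_m$ for a row of $m$ equally spaced points on a line, with spacing $1$. Euclidean Ramsey theory asks which finite configurations have a monochromatic congruent copy in every coloring of $\E^n$ with a given number of colors. The color classes may be arbitrary sets. The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[Currier, Moore, and Yip \cite{CMY24}]\label{thm:main}
Every two-coloring of $\E^2$ contains a monochromatic congruent copy of $\ell_3$.
\end{thm}

Rescaling gives the same conclusion for any prescribed spacing. The corresponding question for $\ell_2$ is the Hadwiger--Nelson problem. There, de Grey \cite{dG18} showed that four colors always leave a monochromatic copy, and a recent preprint \cite{OAI26} extends this to five. For three points, Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{E73,E75} conjectured that two colors never suffice to avoid a given non-equilateral triangle. Theorem~\ref{thm:main} is the case of the degenerate triangle with sides $1,1,2$.

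As usual, $\E^n\xrightarrow{r}K$ means that every $r$-coloring of $\E^n$ contains a monochromatic congruent copy of $K$. The following results lie closest to Theorem~\ref{thm:main}.
\begin{itemize}
\item $\E^3\xrightarrow{2}\ell_3$, while $\E^n\not\xrightarrow{2}\ell_6$ for all $n$ (Erd\H{o}s et al.\ \cite{E73}).
\item $\E^2\not\xrightarrow{3}\ell_3$ (Graham and Tressler \cite{GT11}).
\item Theorem~\ref{thm:main} was known earlier for polygonal colorings (Jel\'inek, Kyn\v{c}l, Stola\v{r}, and Valla \cite{JKSV09}) and for measurable colorings (Shkredov \cite{S15}).
\item Every two-coloring of $\E^2$ contains a monochromatic rhombus with unit sides and non-unit diagonals (Moore and Sagdeev \cite{MS26}, by a computer-assisted development of the method of \cite{CMY24}).
\end{itemize}

The proof in \cite{CMY24} first uses a theorem of \cite{E75} to exclude monochromatic equilateral triangles of sides $1$ and $2$. It then determines the color of the centroid of a unit triangle, either by a computer search on $56$ points or by six cases with $115$ forcing steps in all. Finally, it propagates the colors through a grid. Our proof looks only at the correlation between the colors of two points at a given distance. It has no cases and relies on no outside result.

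Several of the ingredients are borrowed. Averaging an arbitrary coloring over rigid motions is F{\o}lner's standard device. Its use to get color statistics that depend only on distance, together with triangle inequalities between those statistics, comes from the probabilistic formulation of the Hadwiger--Nelson problem in the Polymath16 project \cite{P18}. Related averaging appears in \cite{BHMR15,CDMVZ26,OAI26}. Shkredov \cite{S15} treats monochromatic triples through pair correlations, which he bounds by Bessel functions in the measurable case. As in \cite{CMY24}, we finish by finding a distance at which colors must agree; it is $4/\sqrt3$ there and $4$ here. What appears to be new is the hexagon computation in Lemma~\ref{lem:moments}, which takes the place of both the case analysis and the grid argument.

The same proof gives the following consequence directly. In \cite{CMY24} it is deduced from Theorem~\ref{thm:main} and the theorem of \cite{E75} mentioned above.

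\begin{cor}[\cite{CMY24}]\label{cor:ratio}
If $T$ is a triangle, possibly degenerate, with two sides in the ratio $1:2$, then $\E^2\xrightarrow{2}T$.
\end{cor}

\section{Proof of Theorem \ref{thm:main}}

We identify $\E^2$ with $\C$ and the two colors with $\pm1$, and we write $\av{X}$ for the expectation of a random variable $X$. Let $\zeta=e^{i\pi/3}$, and let $U=\{1,\zeta,\dots,\zeta^5\}$ be the vertex set of the unit hexagon. We work with the twelve points
\begin{equation}\label{eq:points}
P=U\cup\{0,\ 2,\ 3,\ i\sqrt3,\ p,\ q\},\qquad
p=\frac{1+i\sqrt{11}}{2},\quad q=\frac{1+i\sqrt{63}}{2}.
\end{equation}
The point $p$ is at distance $\sqrt3$ from both $0$ and $1$, and $q$ is at distance $4$ from both. The other distances we need are listed in Appendix~\ref{app:distances}.

We first place $P$ at random so that the correlation between the colors of two of its points is a function $c$ of their distance. Assuming that there is no monochromatic $\ell_3$, we then show that $c(4)\le\frac13$ and that $c(4)=1$.

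\begin{lem}\label{lem:average}
Let $f:\C\to\{\pm1\}$ be any coloring and let $Q\subset\C$ be finite. There is a random function $\phi:Q\to\{\pm1\}$ such that
\begin{enumerate}
\item[(i)] every outcome of $\phi$ has the form $z\mapsto f(uz+b)$ with $u,b\in\C$ and $|u|=1$;
\item[(ii)] $\av{\phi(z)\phi(w)}=c(|z-w|)$ for all $z,w\in Q$, for some function $c$ with $c(0)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a positive integer $N$. Let $D$ be the set of directions $(w-z)/|w-z|$ of pairs of distinct points of $Q$. Define a random rotation and a random translation by
\[
u=\prod_{d\in D}d^{\,k_d},\qquad b=\sum_{v\in V}n_v v,
\]
where all the $k_d$ and $n_v$ are independent and uniform in $\{1,\dots,N\}$, and $V$ is the finite set of all products of a possible value of $u$ with a point of $Q$. Put $\phi_N(z)=f(uz+b)$.

Shifting one of the $k_d$ or $n_v$ down by $1$ changes the expectation of any $\pm1$-valued quantity by at most $2/N$. So we may replace $b$ by $b-uz$ for a given $z\in Q$ (condition on $u$, and note that $uz\in V$), or $u$ by $u/d$ for a given $d\in D$, each at a cost of at most $2/N$. If $z,w\in Q$ and $w-z=rd$ with $r>0$ and $d\in D$, these two replacements give
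\[
\av{\phi_N(z)\phi_N(w)}=\av{f(b)f(b+urd)}+O(1/N)=\av{f(b)f(b+ur)}+O(1/N).
\]
The last expectation depends on the pair $z,w$ only through $r=|z-w|$. Only finitely many functions on $Q$ have the form (i), so the distributions of the $\phi_N$ converge along a subsequence. The limit satisfies (i) and (ii).
\end{proof}

From now on, suppose that $f$ has no monochromatic $\ell_3$, and let $\phi$ and $c$ be given by Lemma~\ref{lem:average} with $Q=P$.

\begin{lem}\label{lem:triangles}
We have $c(1)=c(2)=-\frac13$, \ $c(\sqrt3)\le\frac13$, and $c(4)\le\frac13$.
\end{lem}

\begin{proof}
Any three signs $\alpha,\beta,\gamma\in\{\pm1\}$ satisfy
\begin{equation}\label{eq:signs}
\alpha\beta+\alpha\gamma+\beta\gamma\ge-1,
\end{equation}
with equality unless all three are the same. Apply this to the values of $\phi$ on the equilateral triangles $\{0,1,\zeta\}$ and $\{-1,1,i\sqrt3\}$ and take expectations. This gives $c(1)\ge-\frac13$ and $c(2)\ge-\frac13$. By Lemma~\ref{lem:average}(i), $\phi$ is never constant on $\{-1,0,1\}$, so on this triple \eqref{eq:signs} is always an equality. Hence $2c(1)+c(2)=-1$, which forces $c(1)=c(2)=-\frac13$.

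Next, apply \eqref{eq:signs} to $\phi(0)$, $\phi(1)$, and $-\phi(p)$. We get $c(1)-2c(\sqrt3)\ge-1$, that is, $c(\sqrt3)\le\frac13$. The same argument with $q$ in place of $p$ gives $c(4)\le\frac13$.
\end{proof}

\begin{lem}\label{lem:moments}
We have $c(4)=1$.
\end{lem}

\begin{proof}
Consider the weighted sum of colors over the hexagon and its center,
\[
H=2\phi(0)+\sum_{s\in U}\phi(s).
\]
For $y\in P$ we have $\av{H\phi(y)}=2c(|y|)+\sum_{s\in U}c(|y-s|)$. Since $c(1)=c(2)=-\frac13$,
\begin{align*}
\av{H\phi(0)}&=2+6c(1)=0,\\
\av{H\phi(y)}&=1+4c(1)+2c(\sqrt3)+c(2)=2c(\sqrt3)-\tfrac23\qquad(y\in U).
\end{align*}
Therefore $\av{H^2}=12c(\sqrt3)-4$, which is at most $0$ by Lemma~\ref{lem:triangles}. So $H=0$ with probability one. Taking $y=2$ and $y=i\sqrt3$ now gives
\begin{align*}
0&=c(1)+2c(\sqrt3)+2c(2)+2c(\sqrt7)+c(3),\\
0&=2c(1)+2c(\sqrt3)+2c(2)+2c(\sqrt7).
\end{align*}
Subtracting, we find that $c(3)=c(1)=-\frac13$.

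Now consider the sum over four consecutive points of the real line,
\[
L=\phi(-1)+\phi(0)+\phi(1)+\phi(2).
\]
We have $\av{L^2}=4+6c(1)+4c(2)+2c(3)=0$, so $L=0$ with probability one. Thus
\[
0=\av{L\phi(3)}=c(4)+c(3)+c(2)+c(1)=c(4)-1.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:triangles} and~\ref{lem:moments} contradict each other. Hence $f$ has a monochromatic $\ell_3$, and Theorem~\ref{thm:main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Rescale so that $T$ has sides $1,2,x$, and suppose that $f$ has no monochromatic copy of $T$. Apply Lemma~\ref{lem:average} to the union of $P$, a copy of $T$, and an equilateral triangle of side $x$. By \eqref{eq:signs}, each of $c(1),c(2),c(x)$ is at least $-\frac13$, and their sum is $-1$. So again $c(1)=c(2)=-\frac13$. The absence of a monochromatic $\ell_3$ was used above only to obtain these two values, so the same contradiction follows.
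\end{proof}

\appendix

\section{Distances in the point set}\label{app:distances}

The table gives the squared distance from each point $y$ used in Lemma~\ref{lem:moments} to the center and the vertices of the hexagon. The entries follow from the law of cosines,
\[
|y-\zeta^k|^2=|y|^2+1-2|y|\cos(\arg y-k\pi/3).
\]
By symmetry, the row for any $y\in U$ is the row for $y=1$ with its last six entries permuted.
\[
\begin{array}{c|c|cccccc}
y & 0 & 1 & \zeta & \zeta^2 & -1 & \zeta^4 & \zeta^5\\ \hline
0 & 0 & 1 & 1 & 1 & 1 & 1 & 1\\
1 & 1 & 0 & 1 & 3 & 4 & 3 & 1\\
2 & 4 & 1 & 3 & 7 & 9 & 7 & 3\\
i\sqrt3 & 3 & 4 & 1 & 1 & 4 & 7 & 7
\end{array}
\]

\end{document}
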